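# Commuting elements in a compact group: a proof by sorting centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann and Russo proved that two random elements of a compact group commute with positive probability exactly when the center of the FC-center is open. They also gave a formula showing that this probability is rational. We derive these results, and their description of compact FC-groups, from one observation: if the FC-center has positive measure, then a set of elements of positive measure shares a single open centralizer $H$. That set lies in the center of $H$, which is therefore open. From measure theory we need only Fubini's theorem and inner regularity.

**MSC 2020:** Primary 20P05, 22C05; Secondary 20F24, 43A05.

**Key words:** Commutativity degree, centralizer, FC-center, compact group.

## 1. Setting out the problem

Let $G$ be a compact Hausdorff group with normalized Haar measure $\lambda$, and put
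$$D=\{(x,y)\in G\times G: xy=yx\},\qquad d(G)=(\lambda\times\lambda)(D).$$

**Question.** *What is the most direct reason why $d(G)>0$ forces $G$ to have an open abelian subgroup?*

The answer offered here is that elements with the same centralizer commute with one another, and that some centralizer must occur with positive probability.

As in [9], $Z(x,H)$ and $Z(S,H)$ denote the centralizers in $H$ of an element $x$ and of a set $S$, and $Z(H)$ is the center of $H$. The *FC-center* $F$ of $G$ consists of the elements with finitely many conjugates, and $G$ is an *FC-group* if $F=G$. We give new proofs of the following theorems of Hofmann and Russo [9].

**Theorem 1.1.** (Compact FC-groups) *For a compact group, being an FC-group, having an open center, and having a finite commutator subgroup are equivalent.*

**Theorem 1.2.** (Compact groups with many commuting pairs) *For a compact group $G$, the following are equivalent:*

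1. *$d(G)>0$.*
2. *$F$ is open.*
3. *$Z(F)$ is open.*

Their Main Theorem, which adds the formula for $d(G)$ and its rationality, is Theorem 3.4 below. No metrizability is assumed. The substance of the argument is in Lemma 2.3 and Proposition 3.1. Section 5 compares it with the other known approaches.

## 2. Actions and isotropy groups

All spaces are Hausdorff. A *measure* on a compact space is a Radon probability measure, and $\mu\times\nu$ is the Radon product. We use three standard facts; for the first two see [6, Sections 7.2 and 7.4].

**(a)** (Inner regularity) A Borel set of positive measure contains a compact set of positive measure.

**(b)** (Fubini) Let $\mu,\nu$ be measures on compact spaces $Y,X$, let $B\subseteq Y\times X$ be Borel, and put $B_x=\{y:(y,x)\in B\}$. Then $x\mapsto\mu(B_x)$ is a Borel function, and its $\nu$-integral is $(\mu\times\nu)(B)$. The same holds with the factors interchanged.

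**(c)** A closed subgroup $H$ of a compact group $G$ is open if and only if its index is finite, and $\lambda(H)=1/|G:H|$, where $1/\infty=0$. Both assertions follow by partitioning $G$ into cosets.

**Definition 2.1.** ([9]) A measure on $G$ *respects closed subgroups* if it vanishes on each closed subgroup that is not open.

By (c), Haar measure has this property. A reader interested only in $d(G)$ may take every measure below to be $\lambda$.

Let $G$ act continuously on a compact space $X$ with a measure $\nu$. Write $G_x$ for the isotropy group of $x$, and set
$$E=\{(g,x): g\cdot x=x\},\qquad F_n=\{x: |G:G_x|=n\},\qquad F=\bigcup_{n\ge1}F_n .$$
Thus $E$ is closed in $G\times X$, and $x\in F$ if and only if $G_x$ is open. The $F_n$ are level sets of the function $x\mapsto\lambda(G_x)$, so they are Borel by (b).

**Lemma 2.2.** *If the measure $\mu$ on $G$ respects closed subgroups, then $E\setminus(G\times F)$ is $(\mu\times\nu)$-null. In particular, $(\mu\times\nu)(E)\le\nu(F)$.*

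**Proof.** We have $\mu(G_x)=0$ for $x\notin F$. Apply (b). ∎

**Lemma 2.3.** *If $\nu(F)>0$, then there is an open subgroup $H$ of $G$ for which $X_H=\{x: G_x=H\}$ has positive measure.*

**Proof.** Choose $n$ with $\nu(F_n)>0$ and, by (a), a compact set $K\subseteq F_n$ with $\nu(K)>0$.

Let $H$ be an open subgroup of index $n$. The set $U_H=\{x:G_x\subseteq H\}$ is open, because its complement is the projection to $X$ of the compact set $\{(g,x)\in E: g\notin H\}$. Nested subgroups of the same finite index are equal, so $U_H\cap F_n=X_H$.

These open sets $U_H$ cover $K$, since $x\in U_{G_x}$. Hence $K$ lies in a finite union of the Borel sets $X_H$, and one of them has positive measure. ∎

## 3. Action by conjugation

Now let $G$ act on $X=G$ by conjugation. Then $G_x=Z(x,G)$, $E=D$, and $F$ is the FC-center. It is a subgroup, since $Z(xy^{-1},G)\supseteq Z(x,G)\cap Z(y,G)$.

**Proposition 3.1.** *If $\nu(F)>0$ for some measure $\nu$ on $G$ that respects closed subgroups, then $Z(F)$ is open in $G$.*

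**Proof.** Take $H$ as in Lemma 2.3. An element whose centralizer is $H$ belongs to $H$ and commutes with all of $H$. So $X_H\subseteq Z(H)$. The closed abelian subgroup $A=Z(H)$ therefore has positive measure, and so it is open.

The open subgroup $H$ centralizes $A$, so $A\subseteq F$. As $A$ has finite index, $F=t_1A\cup\dots\cup t_kA$ with $t_i\in F$. The open subgroup
$$A\cap Z(t_1,G)\cap\dots\cap Z(t_k,G)$$
commutes with $A$ and with every $t_i$. Hence it lies in $Z(F)$, and $Z(F)$ is open. ∎

Theorem 1.1 is the case $F=G$. It plays no part in the proofs that follow it.

**Theorem 3.2.** *For a compact group $G$, the following are equivalent:*

1. *$G$ is an FC-group.*
2. *$Z(G)$ is open.*
3. *The commutator subgroup $G'$ is finite.*

**Proof.** (1)⇒(2): Apply Proposition 3.1 with $\nu=\lambda$ and $F=G$.

(2)⇒(3): This is Schur's theorem that a group whose center has finite index has a finite commutator subgroup [14, 10.1.4].

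(3)⇒(1): The conjugates of $x$ lie in $G'x$. ∎

The next result corresponds to [9, Theorem 3.10]. For $\mu=\nu=\lambda$ it gives Theorem 1.2.

**Theorem 3.3.** *Let $\mu$ and $\nu$ be measures on $G$ that respect closed subgroups, and consider the conditions:*

1. *$(\mu\times\nu)(D)>0$.*
2. *$F$ is open.*
3. *$Z(F)$ is open.*

*Then (1)⇒(2)⇔(3). If $\mu$ and $\nu$ are positive on open subgroups, all three are equivalent. Under (2) we have $Z(F,G)=Z(F)$, so conjugation induces a faithful action of the finite group $G/Z(F)$ on $F$.*

**Proof.** (1)⇒(3): Lemma 2.2 gives $\nu(F)>0$, so Proposition 3.1 applies.

(2)⇒(3): Here $\lambda(F)>0$, so Proposition 3.1 applies again.

(3)⇒(2): The subgroup $F$ contains $Z(F)$.

(3)⇒(1), under the positivity assumption: $D$ contains $Z(F)\times Z(F)$.

Finally, if $F$ is open, an element centralizing $F$ has an open centralizer and so lies in $F$. ∎

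For groups other than Lie groups, [9] asks that one of the measures respect all Borel subgroups. We see that closed subgroups suffice. The positivity assumption for (3)⇒(1) is not stated in [9], but it cannot be omitted (Example 4.3).

**Main Theorem 3.4.** ([9, Theorem 3.11]) *Let $G$ be a compact group with FC-center $F$.*

**Part (i).** *$d(G)>0$ if and only if $Z(F)$ is open in $G$.*

**Part (ii).** *In that case, let $g_1,\dots,g_n$ represent the cosets of $Z(F)$ in $F$. Then $n\le|G:Z(F,G)|$ and*
$$d(G)=\frac{1}{|G:F|\cdot|G:Z(F,G)|}\sum_{j=1}^n\frac1{|F:Z(g_j,F)|}.$$

**Part (iii).** *In all cases $d(G)$ is rational.*

**Proof.** (i) This is Theorem 3.3 with $\mu=\nu=\lambda$.

(ii) Put $Z=Z(F)=Z(F,G)$, so that $n=|F:Z|\le|G:Z|$. By Lemma 2.2, $D\setminus(G\times F)$ is null. By symmetry, so is $D\setminus(F\times G)$. What remains of $D$ is the disjoint union
$$D\cap(F\times F)=\bigcup_{j=1}^n g_jZ\times Z(g_j,F).$$
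Hence $d(G)=\sum_j\lambda(Z)\,\lambda(Z(g_j,F))$. Each $Z(g_j,F)$ contains $Z$ and so is open, and (c) gives the stated formula.

(iii) Either $d(G)=0$, or (ii) expresses it as a finite sum of rational numbers. ∎

## 4. Examples

The first example displays the objects used in the proof.

**Example 4.1.** Let $G=\mathrm O(2)$ and $H=\mathrm{SO}(2)$. Every rotation other than $\pm1$ has centralizer $H$, and reflections have finite centralizers. Thus $X_H=H\setminus\{\pm1\}$ has measure $1/2$, and $F=Z(F)=H$. Part (ii), with $n=1$, gives $d(G)=1/4$.

The second shows why Lemma 2.3 begins by fixing the index.

**Example 4.2.** In $G=S_3^{\mathbb N}$, let $x_k$ have a transposition in coordinate $k$ and the identity elsewhere. The centralizers of the $x_k$ are distinct subgroups of index $3$, and $x_k\to1$. So the compact set $\{1,x_1,x_2,\dots\}\subseteq F_1\cup F_3$ has infinitely many centralizers. A compact subset of a single $F_n$ has only finitely many.

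The third concerns the positivity assumption in Theorem 3.3.

**Example 4.3.** Let $G=S_3$, and let $\mu$ and $\nu$ be the point masses at two distinct transpositions. All subgroups are open, so both measures respect closed, and even Borel, subgroups. Conditions (2) and (3) hold, yet $(\mu\times\nu)(D)=0$.

## 5. On the history of the theorem and its proofs

The commuting probability was studied for finite groups by Erdős and Turán [5] and for compact groups by Gustafson [7]. P. M. Neumann [13] described the finite groups in which it is bounded away from zero. Lévai and Pyber [11] treated profinite groups, and Hofmann and Russo [9] settled the general case. I know of three earlier routes from $d(G)>0$ to an open abelian subgroup of an arbitrary compact group.

*Structure theory.* The proof in [9] shows that $F$ is Borel by means of the tube theorem and approximation by Lie groups. The Steinhaus–Weil theorem then makes $F$ open. To show that $Z(F)$ is open, it uses representations on weakly complete vector spaces, structure theorems for compact groups, and Shalev's result on profinite FC-groups [15]. Lemma 2.3 and Proposition 3.1 replace all of this.

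*Bounded conjugacy classes.* One can first produce an open subgroup whose conjugacy classes have bounded size. B. H. Neumann's theorem [12] makes its commutator subgroup finite, and a compactness argument then makes its center open. As I recall it, this is the route of Eberhard's short proof [4]. Azevedo and Shumyatsky [3, Proposition 1.1] give a quantitative and relative form of the first two steps. The present proof dispenses with both of those steps and needs only a compactness argument.

*Intersections of translates.* Soleimani Malekan, Abdollahi and Ebrahimi [16, Theorem 2.1] showed that the Haar measure of a finite intersection of translates of a measurable set depends continuously on the translating elements. Applied to four translates of $D$, and combined with the algebra behind Jaber and Wagner's result [10, Corollary 5.7], this yields a neighborhood of $1$ whose elements commute. The method is carried out for nilpotency class two in [1], where the abelian case is quoted from [9].

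This is the shortest alternative I know. Its algebra is brief, but it rests on a several-fold Steinhaus theorem, derived in [16] from the continuity of translation in $L^2$. To reach the Main Theorem one must still add Lemma 2.2, the second paragraph of the proof of Proposition 3.1, and the coset count. The proof above replaces that analytic input by the pigeonhole principle for a finite cover. It makes no estimate and never translates $D$, which is why it applies directly to measures that are not invariant.

Several ingredients are not new.

- Definition 2.1 and the use of Fubini's theorem in Lemma 2.2 follow [9]; the latter goes back to [7].
- The openness of $U_H$ is the familiar upper semicontinuity of isotropy groups.
- Fixing the class size to turn an inclusion into an equality is a standard device for groups with bounded conjugacy classes; see, for example, [3, Section 4].
- A metrizable compact group has only countably many open subgroups, so in that case Lemma 2.3 reduces to countable additivity. I regard that case as folklore.
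- In a model-theoretic setting, Hoffmann [8, proof of Lemma 3.4] sorts large centralizers into finitely many classes modulo null sets, using finite approximation of the measure.
- The reduction to $F\times F$ and the coset count in Part (ii) are essentially those of Abdollahi and Soleimani Malekan [2], who take Theorem 1.2 as known.

The contribution of this note is to sort elements by their exact centralizer in an arbitrary compact group, and to read off the theorem from the inclusion $X_H\subseteq Z(H)$. I have not seen this argument elsewhere.

## Literature

[1] Abdollahi, A., and M. Soleimani Malekan, Compact groups with a set of positive Haar measure satisfying a nilpotent law, arXiv:2101.11507.

[2] Abdollahi, A., and M. Soleimani Malekan, Commuting probability of compact groups, arXiv:2103.11336.

[3] Azevedo, J., and P. Shumyatsky, Compact groups with probabilistically central monothetic subgroups, arXiv:2110.00049.

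[4] Eberhard, S., Commuting probability of compact groups, blog post, 2015 (cited from memory).

[5] Erdős, P., and P. Turán, On some problems of a statistical group-theory IV, *Acta Math. Acad. Sci. Hungar.* **19** (1968), 413–435.

[6] Folland, G. B., *Real Analysis*, 2nd ed., Wiley, New York, 1999.

[7] Gustafson, W. H., What is the probability that two group elements commute? *Amer. Math. Monthly* **80** (1973), 1031–1034.

[8] Hoffmann, D. M., Nilpotence in definable groups and idempotent fam measures, arXiv:2612.33687.

[9] Hofmann, K. H., and F. G. Russo, The probability that $x$ and $y$ commute in a compact group, *Math. Proc. Cambridge Philos. Soc.* **153** (2012), 557–571. Statements are cited from arXiv:1001.4856.

[10] Jaber, K., and F. O. Wagner, Largeness and equational probability in groups, arXiv:1909.01588.

[11] Lévai, L., and L. Pyber, Profinite groups with many commuting pairs or involutions, *Arch. Math. (Basel)* **75** (2000), 1–7.

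[12] Neumann, B. H., Groups covered by permutable subsets, *J. London Math. Soc.* **29** (1954), 236–248.

[13] Neumann, P. M., Two combinatorial problems in group theory, *Bull. London Math. Soc.* **21** (1989), 456–458.

[14] Robinson, D. J. S., *A Course in the Theory of Groups*, 2nd ed., Springer, New York, 1996.

[15] Shalev, A., Profinite groups with restricted centralizers, *Proc. Amer. Math. Soc.* **122** (1994), 1279–1284.

[16] Soleimani Malekan, M., A. Abdollahi, and M. Ebrahimi, Compact groups with many elements of bounded order, *J. Group Theory* **23** (2020), 991–998. Statements are cited from arXiv:2001.06508.
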